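\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newtheorem{algorithm}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Gl}{\mathscr{G}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title{Deciding Linear Statements about $C^m$ Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Write $\mathscr R$ for the real polynomials in $n$ variables. For $0\le m\le\infty$, write $C^m$ for the $m$ times continuously differentiable functions on $\R^n$, with no restriction on growth. We study equations
\begin{equation}\label{eq}
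A_1(x)F_1(x)+\cdots+A_D(x)F_D(x)=f(x)\quad\text{for all }x\in\R^n .
\end{equation}
Here the $A_j$ and $f$ are given semialgebraic functions, continuous or not, defined over the real algebraic numbers. Each unknown $F_j$ ranges over its own \underline{class}, which is one of
\[
\mathscr R\subset C^\infty\subset\cdots\subset C^2\subset C^1\subset C^0 .
\]
A \underline{linear formula} is an expression built from finitely many equations \eqref{eq} by means of ``and'', ``or'', ``not'', and the quantifiers $\forall F_j$, $\exists F_j$. Besides \eqref{eq}, we allow the conditions on jets described in Section \ref{s-prelim}. A \underline{linear sentence} is a linear formula with no free unknowns.

Fefferman and Luli \cite{FLsol,FLgen} analyzed the formula ``there exists $F\in C^m$ with $AF=f$'' for smooth or polynomial $f$. Many basic questions have a different shape. To ask whether a system loses derivatives, for instance, is to quantify over all right-hand sides of a given finite smoothness. In this paper we prove an analogue of Tarski's theorem that covers all such questions.

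\begin{theorem}\label{t1}
There is an algorithm that, given $n$ and a linear sentence, decides whether the sentence is true.
\end{theorem}

\begin{theorem}\label{t2}
Let $\Phi$ be a linear formula.
\begin{enumerate}
\item[(a)] Suppose the free unknowns are polynomials. Then $\Phi$ defines a finite Boolean combination of cosets of $\mathscr R$-modules. The combination, the cosets, and generators for the modules can be computed from $\Phi$.
\item[(b)] Suppose the free unknowns $U$ have class $C^\infty$ and each bound unknown has a class $C^m$ with $m<\infty$. Then $\Phi$ is equivalent to a computable Boolean combination of conditions ``$LU=g$ on $\R^n$''. Here $L$ is a linear differential operator with semialgebraic coefficients, and $g$ is semialgebraic.
\end{enumerate}
\end{theorem}

In particular, the exact loss of derivatives in a division problem is computable.

\begin{theorem}\label{t3}
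Let $m\ge0$, and let $A$ be a matrix of semialgebraic functions.
\begin{enumerate}
\item[(a)] For all large $r$, the vectors $f\in C^r$ of the form $AF$ with $F\in C^m$ make up the common kernel of finitely many semialgebraic differential operators of order at most $r$. The least such $r$ can be computed.
\item[(b)] If $A$ has polynomial entries, we can compute the least $r$ with the following property. Whenever $f\in C^r$ and $AF=f$ has a formal solution to order $r$ at every point, it has a $C^m$ solution.
\end{enumerate}
\end{theorem}

Theorem \ref{t1} fails as soon as some unknowns are required to omit some of the variables.

\begin{theorem}\label{t4}
Fix $m\ge0$. Consider systems
\begin{equation}\label{nested}
A(x,z)F(x,z)+B(x,z)G(x)=f(x,z)\quad\text{on }\R^n\times\R^{n'},
\end{equation}
with semialgebraic data, for vectors $F,G$ of $C^m$ functions. No algorithm decides which of these systems are solvable. Moreover, one of them has a $C^m$ solution but no semialgebraic $C^m$ solution.
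\end{theorem}

The subject goes back to the continuous closure of Brenner \cite{Br} and Epstein--Hochster \cite{EH}, which was computed by Fefferman--Koll\'ar \cite{FK} and Koll\'ar \cite{K}. The $C^m$ solvability of one given system is settled in \cite{F,FLjets}. The main theorems of \cite{FLgen} and \cite{FLsol} concern one block of existential quantifiers over a single class $C^m$. For data with algebraic coefficients they are special cases of Theorem \ref{t2}(a) and (b). We do not use those theorems, although we use two auxiliary algorithms from \cite{FLgen}.

That the loss in Theorem \ref{t3}(b) is finite belongs to the classical theory of division \cite{M,BM87}; the point here is its exact value. The later papers \cite{BCM,FLplane,BC} ask whether solutions may be taken semialgebraic, a question we do not address for \eqref{eq}. We know of no earlier algorithm for sentences that alternate quantifiers over $C^m$ functions. Theorem \ref{t4} contrasts with the case of power series, where formal solutions of nested systems with algebraic data can be approximated by algebraic ones \cite{CPR,R}.

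Four examples show what the proof of Theorem \ref{t1} has to deal with.

\begin{example}
On the line, take the sentence ``for all $F\in C^1$ and $G\in C^0$ with $F=x^2G$, there is $H\in C^1$ with $F=xH$''.
\end{example}

This holds for semialgebraic $F,G$, since then $xG'(x)\to0$ as $x\to0$. It fails for $F=x^3\sin(1/x)$. So we cannot test sentences on semialgebraic functions.

Instead, we read the sentence as saying that a projection from one space of solutions to another is onto. Whether its range is dense can be seen one point at a time. We show in Section \ref{s-I} that whether its range is closed can be seen on sets of bounded cardinality.

\begin{example}
On the line, consider the $f\in C^r$ of the form $x^2F$ with $F\in C^0$.
\end{example}

These $f$ form a closed subspace exactly when $r\ge2$, which is also when the $r$-jet of $f$ at $0$ determines $F(0)$. In Section \ref{s-II} we show that the corresponding space is always closed for large $r$, and the test of Section \ref{s-I} then finds $r$.

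\begin{example}
Consider the $U\in C^\infty(\R^2)$ that vanish on the arc $y=x\sqrt{1+x}$, $|x|<1$.
\end{example}

Their Taylor series at the origin are the multiples of $y-x\sqrt{1+x}$. The polynomials among them vanish on a whole nodal cubic. Thus polynomial generators do not describe smooth solutions. In Section \ref{s-III} we compute generators on finitely many \'etale covers of $\R^n$.

\begin{example}
Take the sentence ``for all $G\in C^1$ there are $U\in C^\infty$ and $F\in C^0$ with $G=U+x_1F$''.
\end{example}

This is true for $n=1$ and false for $n=2$. The functions $G$ that can be handled with $U=0$ have finite codimension in the first case only. In Section \ref{s-IV} we show that, in general, unknowns smoother than the data can remove only finitely many obstructions. These are then checked by algebra.

Section \ref{s-V} passes to arbitrary formulas, and Section \ref{s-nested} proves Theorem \ref{t4}. We give no bounds on running time, and we do not treat H\"older or Sobolev classes.

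\section{Preliminaries}\label{s-prelim}

Let $\bm=(m_1,\dots,m_D)$ be nonnegative integers, and fix $\bar m>\max m_j$. Let $C^\bm=\prod_jC^{m_j}$, with its Fr\'echet topology. We write $\|F\|_E$ for the supremum of $|\partial^\alpha F_j|$ over $E$, over $j$, and over $|\alpha|\le m_j$. We write $\|F\|$ when $E=\R^n$. The closed ball of radius $R$ about $0$ is $B_R$.

The jet $J_xF$ is the vector of Taylor polynomials of the $F_j$ at $x$, of orders $m_j$. The space $\cP^\bm$ of such vectors is a $C^\infty$-module under $\theta\odot_xP=J_x(\theta P)$.

Following \cite{FLjets}, a \underline{bundle} $H$ assigns to each $x\in\R^n$ a set $H(x)\subset\cP^\bm$ that is empty or a translate of a submodule for $\odot_x$. A \underline{section} is an $F\in C^\bm$ with $J_xF\in H(x)$ for all $x$. The bundle is \underline{linear} if each $H(x)$ contains $0$. It is \underline{semialgebraic} if $\{(x,P):P\in H(x)\}$ is semialgebraic. We set
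\[
H^*(x)=\{J_xF: F\text{ is a section of }H\},
\]
and we call $H$ \underline{exact} if $H^*=H$. If $I$ is linear, then $I^*$ is linear and exact, and has the same sections as $I$.

In a linear formula we allow any condition ``$(F_1,\dots,F_D)$ is a section of $H$'', where $H$ is semialgebraic and the class of $F_j$ lies in $C^{m_j}$. This includes \eqref{eq}. We may raise the orders $m_j$ by taking preimages under truncation of jets. Hence a conjunction of such conditions is again one such condition, which we call a \underline{system}. We always give order $m$ to an unknown of class $C^m$ with $m<\infty$, and a common order to all the other unknowns. A system is \underline{homogeneous} if its bundle is linear.

A \underline{field} on a finite set $S$ is a family $\vec P=(P_x)_{x\in S}$ in $\cP^\bm$. It lies \underline{in $H$} if each $P_x\in H(x)$. Its norm $\|\vec P\|_S$ is the least $M$ such that
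\[
|\partial^\alpha P_{x,j}(x)|\le M,\qquad |\partial^\alpha(P_{x,j}-P_{y,j})(x)|\le M|x-y|^{m_j-|\alpha|}
\]
for all distinct $x,y\in S$ and $|\alpha|\le m_j$, the first bound being imposed at every $x\in S$. By the theorems of Taylor and Whitney, this is comparable to $\inf\{\|F\|:J_SF=\vec P\}$, where $J_SF=(J_xF)_{x\in S}$. In particular,
\begin{equation}\label{mult}
\|\theta\odot\vec P\|_S\le C\|\theta\|_{C^{\bar m}}\|\vec P\|_S .
\end{equation}

Fix a large integer $k^\#$. The \underline{Glaeser refinement} $\Gl H(x_0)$ consists of the $P_0\in H(x_0)$ with the following property. For each $\varepsilon>0$ there is $\delta>0$ such that every $S$ with $x_0\in S\subset B(x_0,\delta)$ and $\#S\le k^\#+1$ carries a field $\vec P$ in $H$ with $P_{x_0}=P_0$ and $\|\vec P-P_0\|_S\le\varepsilon$. The operation $\Gl$ is local and preserves inclusions.

\begin{lemma}\label{l-F}
There are $k^\#$ and $l_*$, computable from $n$ and $\bm$, for which the following hold. Any larger $k^\#$ will also do.
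\begin{enumerate}
\item[(a)] If $I$ is a linear bundle, then $\Gl^{l_*}I=I^*$.
\item[(b)] Let $H$ be exact with nonempty fibers, let $E$ be compact, and let $M>0$. Suppose each $S\subset E$ with $\#S\le k^\#$ carries a field in $H$ of norm at most $M$. Then some $F$ has $J_xF\in H(x)$ on $E$ and $\|F\|\le CM$, where $C$ is independent of $H,E,M$.
\item[(c)] The closure of a $C^\infty$-submodule $\mathcal M\subset C^\bm$ consists of all $F$ with $J_xF\in J_x\mathcal M$ for every $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two results on scalar functions. The first is Fefferman's theorem \cite{F}, for bundles over a compact set. With $\cP$ the space of jets, $2\dim\cP+1$ Glaeser refinements produce a bundle that is its own refinement. If such a bundle has nonempty fibers, then each element of each fiber is the jet of a section, and the conclusion of (b) holds for it. The second is Whitney's spectral theorem \cite[Ch.~II]{M}, which is (c) for ideals.

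To reduce to these, we adapt a device from \cite{FLjets}. Introduce variables $t\in\R^D$, and set $e_j=\bar m-m_j\ge1$. For $P\in\cP^\bm$ and $\Psi\in C^{\bar m}(\R^{n+D})$, define
\[
\iota P=\sum_jt_j^{e_j}P_j(x),\qquad \rho\Psi=\Big(\frac1{e_j!}\partial_{t_j}^{e_j}\Psi(\cdot,0)\Big)_j\in C^\bm .
\]
Let $\mathcal E$ be the span of the monomials $x^\alpha t^\beta$ of degree at most $\bar m$ in which $t^\beta$ is a proper multiple of some $t_j^{e_j}$. Then $\tilde H(x,0)=\iota H(x)\oplus\mathcal E$ is empty or a coset of an ideal of $\bar m$-jets at $(x,0)$.

The space $\mathcal E$ does not depend on $x$. At points $(x,0)$, the norm of a field is computed separately for each monomial $t^\beta$. Hence $H\mapsto\tilde H$ commutes with $\Gl$, and the least norms of fields in $H$ and in $\tilde H$ are comparable. Moreover, $\rho$ carries sections of $\tilde H$ over $E\times\{0\}$ to sections of $H$ over $E$.

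An exact bundle is its own refinement, by Taylor's theorem, so (b) follows. For (a), Taylor's theorem gives $I^*\subset\Gl^{l_*}I$. For the reverse inclusion at $x_0$, apply Fefferman's theorem over a ball about $x_0$ and multiply by a cutoff function.

For (c), let $\tilde{\mathcal M}$ consist of the $\Psi$ whose jets along $t=0$ lie in $\iota\cP^\bm\oplus\mathcal E$ and for which $\rho\Psi\in\overline{\mathcal M}$. This is a closed ideal. By Whitney's extension theorem, each $F\in C^\bm$ has the form $\rho\Psi$ with $J_{(x,0)}\Psi=\iota J_xF$ for all $x$. If $J_xF\in J_x\mathcal M$ for all $x$, then every jet of this $\Psi$ is the jet of an element of $\tilde{\mathcal M}$. So $\Psi\in\tilde{\mathcal M}$ and $F\in\overline{\mathcal M}$. The converse is clear.
\end{proof}

From now on, $\pi$ denotes a projection that forgets some of the unknowns. A \underline{lift} of $G$ is a preimage of $G$ under $\pi$ in the space of solutions under discussion.

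\begin{lemma}\label{l-loc}
Let $Y$ be the space of sections of a linear bundle.
\begin{enumerate}
\item[(a)] If $G$ agrees near each point with some element of $\pi Y$, then $G\in\pi Y$.
\item[(b)] Suppose that, for each $R$, every $G\in\pi Y$ supported in $B_R$ has a lift of norm at most $C_R\|G\|$. Then $\pi Y$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), patch local lifts with a partition of unity. For (b), let $G\in\overline{\pi Y}$ and $\theta\in C_c^\infty$. Write $\theta G=\sum G_i$, with $G_i\in\pi Y$ supported in $\operatorname{supp}\theta$ and $\sum\|G_i\|<\infty$. Summing the lifts gives $\theta G\in\pi Y$. Now apply (a).
\end{proof}

\begin{lemma}\label{l-ub}
Let $\Lambda$ be a semialgebraic family of functionals
\[
\lambda(U)=\sum_{i=1}^k\sum_{j}\sum_{|\alpha|\le s}a_{ij\alpha}\,\partial^\alpha U_j(x_i),
\]
that is, a semialgebraic set of tuples $(x_1,\dots,x_k,a)$. Then there is $r\ge s$ with the following property. If $U\in C^r$ is supported in $B_R$ and $\sup_\Lambda|\lambda(U)|$ is finite, then $\sup_\Lambda|\lambda(U)|\le C_R\|U\|_{C^r}$.
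\end{lemma}

\begin{proof}
Transport $U$ and $\Lambda$ by a Nash diffeomorphism of $\R^n$ onto the open unit ball, and extend $U$ by zero. This changes norms by a factor depending on $R$, and it makes the points $x_i$ bounded.

Let $\Xi$ be the closure of the set of tuples $(x_1,\dots,x_k,b,c)$ with $b=1/(1+|a|)$ and $c=ba$. This is a compact semialgebraic set. Put $u=\sum c_{ij\alpha}\partial^\alpha U_j(x_i)$. By hypothesis and continuity, $|u|\le Mb$ on $\Xi$ for some finite $M$.

By uniformization and local resolution of singularities \cite[Theorems 0.1 and 4.4]{BM88}, the set $\Xi\cap\{b\ne0\}$ is covered by the images of finitely many analytic maps $\phi:[-1,1]^d\to\Xi$, for each of which $b\circ\phi$ is a unit times a monomial $y^\beta$. Take $r=s+\max|\beta|$. Then $v=u\circ\phi$ is $O(|y^\beta|)$, and its $C^{|\beta|}$ norm is at most $C\|U\|_{C^r}$.

If $\beta_1>0$, then $v$ vanishes on $y_1=0$. So $v=y_1v_1$, where $v_1=\int_0^1\partial_1v(\tau y_1,y_2,\dots)\,d\tau$. Here $v_1=O(|y^\beta/y_1|)$ and $\|v_1\|_{C^{|\beta|-1}}\le\|v\|_{C^{|\beta|}}$. Repeating this $|\beta|$ times gives $|v|\le\|v\|_{C^{|\beta|}}|y^\beta|$. Hence $|u|\le C\|U\|_{C^r}\,b$ on $\Xi$.
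\end{proof}

\section{Background from Computational Algebraic Geometry}\label{s-back}

Our algorithms run on an ordinary Turing machine and compute with real algebraic numbers. We use the following known procedures.
\begin{itemize}
\item Elimination of quantifiers over $\R$, semialgebraic choice, and listing the points of a semialgebraic set when it is finite \cite{BPR}.
\item Partition of $\R^n$ into connected Nash submanifolds on which given semialgebraic functions are Nash. Each function is supplied with a polynomial equation over $\mathscr R$ whose leading coefficient does not vanish identically on the piece \cite[Algorithm 14]{FLgen}.
\item Computation of the ideal of a semialgebraic set \cite[Algorithm 16]{FLgen}.
\item For finitely generated modules over affine algebras: kernels, intersections, annihilators, membership, elimination, and primary decomposition. For affine domains: normalization \cite{GP,Ru}.
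\end{itemize}
The algebraic operations commute with the extension from the real algebraic numbers to $\R$, since that extension is regular.

\begin{algorithm}\label{a-hull}
Given a linear semialgebraic bundle $I$, we compute $I^*$. In particular, $I^*$ is semialgebraic.
\end{algorithm}

\begin{proof}[Explanation]
The definition of $\Gl I$ is a first-order formula over $\R$. We eliminate quantifiers $l_*$ times and apply Lemma \ref{l-F}(a).
\end{proof}

\section{Solutions of Linear Systems I}\label{s-I}

In this section all unknowns have finite smoothness. The following finiteness principle requires no semialgebraicity. In it, $k^\#$ is large enough for both of the orders $\bm$ and $(\bm,\bm')$.

\begin{theorem}\label{t5}
Let $I$ be an exact linear bundle of order $(\bm,\bm')$, with space of sections $Y$. Let $\pi$ be the projection to the unknowns of order $\bm$. Then $\pi Y$ is closed in $C^\bm$ if and only if both of the following hold.
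\begin{enumerate}
\item[(i)] The bundle $K(x)=\{P\in I(x):\pi P=0\}$ is exact.
\item[(ii)] For each $R$ there is $C_R$ with the following property. Let $\vec Q$ be a field in $\pi I$ on a set $S\subset B_R$ with $\#S\le k^\#$. Suppose $\vec Q$ extends to a field in $\pi I$ of norm at most $1$ on every $S'\supset S$ with $\#S'\le2k^\#$. Then $\vec Q=\pi\vec P$ for a field $\vec P$ in $I$ with $\|\vec P\|_S\le C_R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $\pi Y$ is closed. Then $\pi:Y\to\pi Y$ is open. Also, by Lemma \ref{l-F}(c), $\pi Y$ is the space of all sections of $\pi I$.

To prove (i), let $P\in K(x)$, and choose $F\in Y$ with $J_xF=P$. Let $\theta_\nu$ be a standard cutoff function at scale $1/\nu$, equal to $1$ near $x$. Since $J_x\pi F=0$, we have $\theta_\nu\pi F\to0$ in $C^\bm$. So these functions have lifts $F_\nu\to0$. Then $\theta_\nu F-F_\nu$ is a section of $K$, and its jet at $x$ tends to $P$. The finite-dimensional space $K^*(x)$ is closed, so it contains $P$.

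To prove (ii), let $H(x)=\{Q_x\}$ for $x\in S$, and $H(x)=\pi I(x)$ otherwise. This bundle is exact, as one sees by adding elements of $\pi Y$ with disjoint supports. It satisfies the hypothesis of Lemma \ref{l-F}(b) with $E=B_{R+1}$ and $M=1$. Multiplying the resulting function by a cutoff, we get a section $G$ of $\pi I$ with $J_SG=\vec Q$ and $\|G\|\le C$. Since $\pi$ is open, $G$ has a lift $F$ with $\|F\|_{B_R}\le C_R$. We take $\vec P=J_SF$.

Conversely, assume (i) and (ii). Let $G=\pi F$ with $F\in Y$, where $G$ is supported in $B_R$ and $\|G\|\le1$. By (i), the bundle $J_xF+K(x)$ is exact. Apply (ii) to a fixed multiple of $J_SG$, for $S\subset B_{R+1}$. We obtain a field in $J_xF+K(x)$ whose norm is bounded in terms of $R$. Lemma \ref{l-F}(b) then gives a section of this bundle over $B_{R+1}$, with such a bound. Multiply it by a cutoff that equals $1$ near $B_R$ and is supported in $B_{R+1}$. The result is a lift of $G$, and Lemma \ref{l-loc}(b) applies.
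\end{proof}

\begin{algorithm}\label{a-finite}
Let $X$ and $Y$ be the spaces of sections of given linear semialgebraic bundles, with $\pi Y\subset X$. We decide whether $\pi Y$ is closed, and whether it is closed and of finite codimension in $X$. In the latter case we compute a finite set $S$ such that each $G\in X$ with $J_SG=0$ lies in $\pi Y$.
\end{algorithm}

\begin{proof}[Explanation]
By Algorithm \ref{a-hull}, we may take the two bundles $I_X,I_Y$ to be exact, and we can test condition (i). Condition (ii) is a first-order sentence over $\R$. So we can decide whether $\pi Y$ is closed.

Next compute $S=\{x:\pi I_Y(x)\ne I_X(x)\}$. For finite $S_0\subset S$, the space $X/\pi Y$ maps onto $\bigoplus_{x\in S_0}I_X(x)/\pi I_Y(x)$. So the codimension is infinite if $S$ is infinite. If $S$ is finite and $\pi Y$ is closed, Lemma \ref{l-F}(c) shows that $S$ has the stated property, and the codimension is finite.
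\end{proof}

\section{Solutions of Linear Systems II}\label{s-II}

In this section we fix a linear semialgebraic bundle $I$ for unknowns $(U,G)$. The components of $U$ have order $s$, and $G$ has order $\bm$. For $r\ge s$, let $Y_r$ be the space of sections with $U\in C^r$, and let $\pi(U,G)=U$. Let $I_r(x)$ be the set of all $(J^r_xU,J_xG)$ with $(U,G)\in Y_r$. Each $I_r$ is semialgebraic, by Algorithm \ref{a-hull}.

\begin{lemma}\label{l-closed}
For all large $r$, the space $\pi Y_r$ is closed in $C^r$.
\end{lemma}

As in \cite{FLsol}, the proof follows the Glaeser refinements one at a time. Lemma \ref{l-ub} takes the place of the analysis of quadratic forms in that paper.

\begin{proof}
Let $K(x)=\{P:(0,P)\in I(x)\}$ and $K_r(x)=\{P:(0,P)\in I_r(x)\}$. Then
\[
K\supset K_s\supset K_{s+1}\supset\cdots\supset K^* .
\]

\begin{claim}\label{c1}
Given $r$, there is $r_1\ge r$ with the following property. Suppose $U\in\pi Y_{r_1}$ is supported in $B_R$, and $\#S\le k^\#+1$. Then there is a field $\vec P$ on $S$ with
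\[
(J^r_xU,P_x)\in I_r(x)\ \text{ for }x\in S,\qquad\|\vec P\|_S\le C_R\|U\|_{C^{r_1}} .
\]
\end{claim}

Indeed, let $\Lambda$ consist of the linear functionals $\lambda$ of $r$-jets on such sets $S$ for which $|\lambda(\vec Q)|\le\|\vec P\|_S$ whenever $(\vec Q,\vec P)$ is a field in $I_r$ on $S$. This is a semialgebraic family. Since $U$ has a compactly supported lift, $\sup_\Lambda|\lambda(U)|$ is finite. By the Hahn--Banach theorem, this supremum bounds the least norm of a field $\vec P$ as in the claim. So Lemma \ref{l-ub} proves Claim \ref{c1}.

\begin{claim}\label{c2}
With $r_1$ as above, $K_{r_1+\bar m}\subset\Gl K_r$.
\end{claim}

Let $(U,G)\in Y_{r_1+\bar m}$, and suppose the $(r_1+\bar m)$-jet of $U$ vanishes at $x_0$. We must show that $J_{x_0}G\in\Gl K_r(x_0)$.

Take a dyadic partition of unity $(\eta_j)$ on a punctured neighborhood of $x_0$, and cutoffs $\chi_j$ equal to $1$ near $\operatorname{supp}\eta_j$. We take both to be supported where $2^{-j-2}\le|x-x_0|\le2^{-j+2}$, with derivatives of order $|\alpha|$ bounded by $C_\alpha2^{j|\alpha|}$. By Taylor's theorem, $\|\eta_jU\|_{C^{r_1}}=o(2^{-j\bar m})$.

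Let $x_0\in S\subset B(x_0,\delta)$ with $\#S\le k^\#+1$. Apply Claim \ref{c1} to $\eta_jU$ to get a field $\vec P^j$ on $S$, and put
\[
\vec P=\sum_j\chi_j\odot\vec P^j .
\]
By \eqref{mult}, the norm of the $j$th term tends to $0$ as $j\to\infty$, uniformly in $S$. The number of nonzero terms is bounded, and each has $2^{-j}\le4\delta$. Hence $\|\vec P\|_S\to0$ as $\delta\to0$.

Also $P_{x_0}=0$, and $(J_x^rU,P_x)\in I_r(x)$ for all $x\in S$. Therefore $J_SG-\vec P$ is a field in $K_r$ that equals $J_{x_0}G$ at $x_0$. Its distance from the constant field $J_{x_0}G$ tends to $0$ with $\delta$. This proves Claim \ref{c2}.

Applying Claim \ref{c2} $l_*$ times, we find $r$ with $K_r\subset\Gl^{l_*}K=K^*$. Thus $K_r=K^*$. Let $r_1$ be as in Claim \ref{c1} for this $r$. Let $r'\ge r_1$, and let $(U,G)\in Y_{r'}$ with $U$ supported in $B_R$. The bundle
\[
\{P:(J^r_xU,P)\in I_r(x)\}=J_xG+K^*(x)
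\]
is exact. By Claim \ref{c1}, Lemma \ref{l-F}(b), and a cutoff, $U$ has a lift of norm at most $C_R\|U\|_{C^{r'}}$. Lemma \ref{l-loc}(b) shows that $\pi Y_{r'}$ is closed.
\end{proof}

\begin{algorithm}\label{a-elim}
Given $I$, we compute the least $r\ge s$ for which $\pi Y_r$ is closed. We also compute a linear semialgebraic bundle of order $r$ whose space of sections is $\pi Y_r$. In particular, the smooth $U$ that have a lift are the smooth sections of this bundle, and they form a closed subspace of $C^\infty$.
\end{algorithm}

\begin{proof}[Explanation]
We test $r=s,s+1,\dots$ with Algorithm \ref{a-finite}. The search stops, by Lemma \ref{l-closed}. By Lemma \ref{l-F}(c), the required bundle is $\pi I_r$.
\end{proof}

\section{Solutions of Linear Systems III}\label{s-III}

We turn to smooth unknowns. Let $I$ be a linear semialgebraic bundle of order $s$ in $a$ unknowns, and let $N$ be its space of smooth sections. Write $\hat\cO_b=\R[[x-b]]$, and write $T_b$ for the Taylor series at $b$. By Borel's theorem, $T_bN$ is an $\hat\cO_b$-module.

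Let $p:Z\to\mathbb A^n$ be an \'etale map, where $Z$ is affine with coordinate ring $\cO$. If $z\in Z(\R)$ and $b=p(z)$, then elements of $\cO$ define analytic germs at $b$, and the completion of $\cO$ at $z$ is $\hat\cO_b$. A \underline{chart} for $N$ consists of such a $Z$, a semialgebraic set $\Sigma\subset Z(\R)$, and a submodule $\cN\subset\cO^a$. For all $z\in\Sigma$ and $b=p(z)$, we require:
\begin{enumerate}
\item[(C1)] each element of $\cN$ defines the germ at $b$ of an element of $N$;
\item[(C2)] $T_bN=\hat\cO_b\,\cN$.
\end{enumerate}

\begin{algorithm}\label{a-charts}
Given $I$, we compute finitely many charts for $N$ such that the sets $p(\Sigma)$ cover $\R^n$.
\end{algorithm}

\begin{proof}[Explanation]
\emph{Step 1: normal varieties.} Using the orthogonal projection onto $I(x)^\perp$, we write the condition $J_xU\in I(x)$ as finitely many equations $L_iU(x)=0$. The $L_i$ are semialgebraic differential operators of order at most $s$. We partition $\R^n$ into connected Nash submanifolds $\Gamma$ on which their coefficients are Nash.

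Fix $\Gamma$, and let $d=\dim\Gamma$. We multiply the $L_i$ by a polynomial, not identically zero on $\Gamma$, so that their coefficients on $\Gamma$ become integral over $\mathscr R$. By continuity, this does not affect the condition that $L_iU=0$ on an open subset of $\Gamma$.

The coordinates and the coefficients generate a ring $\mathcal A_0$ of Nash functions on $\Gamma$. It is a domain of dimension $d$, finite over $\mathscr R$. We compute it from the ideal of the graph of the coefficients. We then compute its normalization $\mathcal A$, and a nonzero $h\in\mathcal A_0$ with $\mathcal A\subset\mathcal A_0[1/h]$.

Let $W=\operatorname{Spec}\mathcal A$. Each $x\in\Gamma$ with $h(x)\ne0$ defines a real point of $W$ above $x$. These points form a semialgebraic set $\tilde\Gamma\subset W(\R)$, homeomorphic to a dense open subset of $\Gamma$.

\emph{Step 2: a linear map.} For $|\gamma|\le s$, define
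\[
L_i^\gamma U(x)=L_i\big((\cdot-x)^\gamma U\big)(x),
\]
and set $L_i^\gamma=0$ for $|\gamma|>s$. These operators have coefficients in $\mathcal A$. They annihilate $N$ on $\Gamma$, because $N$ is a module. With $1_\nu$ the $\nu$th unit multiindex, we have
\[
L_i^\gamma(x_\nu U)=x_\nu L_i^\gamma U+L_i^{\gamma+1_\nu}U .
\]

Let $\mathcal Q_\Gamma$ be the free $\mathcal A$-module of families $(q_{i\gamma})_{|\gamma|\le s}$. Let $\epsilon_\nu$ act on it by $(\epsilon_\nu q)_{i\gamma}=q_{i,\gamma+1_\nu}$, where entries with $|\gamma|>s$ are zero. Then $\mathcal Q_\Gamma$ is a module over $\mathcal B_\Gamma=\mathcal A[\epsilon]/(\epsilon)^{s+1}$. We make $\mathcal B_\Gamma$ a finite $\mathscr R$-algebra by $x_\nu\mapsto x_\nu+\epsilon_\nu$. By the identity above, $\lambda(U)=(L_i^\gamma U)$ is an $\mathscr R$-linear map $\mathscr R^a\to\mathcal Q_\Gamma$.

For a real point $w$ of $W$ above $b$, let $\hat\lambda_w$ be the induced map from $\hat\cO_b^a$ to the completion of $\mathcal Q_\Gamma$ at $w$. It is given by the same operators $L_i^\gamma$, and its components take values in the completed local ring $\hat{\mathcal A}_w$.

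\emph{Step 3: if $w$ is in the closure of $\tilde\Gamma$, then $\hat\lambda_w(T_bN)=0$.} Consider analytic arcs $w(t)$ with $w(0)=w$ and $w(t)\in\tilde\Gamma$ for small $t>0$. Let $\mathfrak a\subset\hat{\mathcal A}_w$ be the ideal of elements that vanish along all such arcs. If $U\in N$, then the components of $\hat\lambda_w(T_bU)$ lie in $\mathfrak a$. So it suffices to show that $\mathfrak a=0$. This is clear if $d=0$.

For $d>0$, choose a Noether normalization $\tau:W\to\mathbb A^d$ with $\tau(w)=0$. Since $\mathcal A$ is normal, $\hat{\mathcal A}_w$ is a domain, by Zariski's theorem on analytic normality \cite[Ch.~VIII]{ZS}. It is finite over $\R[[\tau]]$. If $\mathfrak a$ had a nonzero element, the constant term of an integral equation of least degree for that element would be a nonzero $c\in\R[[\tau]]$ lying in $\mathfrak a$.

Let $V$ be a compact semialgebraic neighborhood of $w$ containing no other point of $\tau^{-1}(0)$. Every nonempty open subset of $\tilde\Gamma$ has dimension $d$, and $\tau$ has finite fibers. So $0$ lies in the closure of the interior $\Omega$ of $\tau(\tilde\Gamma\cap V)$. By curve selection and the \L ojasiewicz inequality, there are a Nash arc $\sigma$ with $\sigma(0)=0$ and an integer $\mu\ge1$ such that, for each $v\in\R^d$,
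\[
\sigma(t)+t^\mu v\in\Omega\quad\text{for small }t>0 .
\]
Each of these arcs lifts to a semialgebraic arc in $\tilde\Gamma\cap V$. The lift tends to $w$, and it is analytic in a root of $t$. Hence $c(\sigma(t)+t^\mu v)=0$ in $\R[[t]]$ for every $v$. Expanding in powers of $v$ gives $(\partial^\alpha c)(\sigma(t))=0$ for all $\alpha$. Setting $t=0$ gives $c=0$, a contradiction.

\emph{Step 4: separating the branches.} Let $\mathcal B=\prod_\Gamma\mathcal B_\Gamma$ and $\mathcal Q=\bigoplus_\Gamma\mathcal Q_\Gamma$, and combine the maps above into $\lambda:\mathscr R^a\to\mathcal Q$. Let $\Delta$ be the disjoint union of the closures of the sets $\tilde\Gamma$. It maps properly to $\R^n$. Write $\Delta_b$ for its fiber over $b$.

Let $\beta_1,\dots,\beta_\kappa$ generate $\mathcal B$ as an $\mathscr R$-module. There are at most $\kappa$ complex points of $\operatorname{Spec}\mathcal B$ over any $b$. They are separated by at least one of the elements $\beta=\sum_jl^{j-1}\beta_j$, $1\le l\le\kappa^3$.

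For each of these $\beta$, compute a monic $g\in\mathscr R[T]$ with $g(\beta)=0$. For each $0\le e\le\deg g$, let $Z$ be the scheme of triples $(x,g_1,g_2)$, where $g_1,g_2$ are monic, $\deg g_1=e$, $g_1g_2=g(x,\cdot)$, and the resultant of $g_1,g_2$ is nonzero. Up to sign, the resultant is the Jacobian of $(g_1,g_2)\mapsto g_1g_2$. So $Z\to\mathbb A^n$ is \'etale. We define
\[
\cN=\ker\Big(\cO^a\longrightarrow(\cO\otimes_{\mathscr R}\mathcal Q)\big/g_1(\beta)(\cO\otimes_{\mathscr R}\mathcal Q)\Big).
\]
Let $\Sigma$ consist of the real points $(b,g_1,g_2)$ such that $\Delta_b$ is exactly the set of complex points over $b$ at which $g_1(\beta)$ vanishes. This set is semialgebraic and computable.

Every $b\in\R^n$ lies in one of the sets $p(\Sigma)$. To see this, choose $\beta$ separating the points over $b$. Then let $g_1$ collect the real roots $\beta(w)$, $w\in\Delta_b$, of $g(b,\cdot)$, with their full multiplicities.

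Now let $z\in\Sigma$ and $b=p(z)$. The ring $\hat\cO_b\otimes\mathcal B$ is the product of the completions of $\mathcal B$ at its maximal ideals over $b$. In the factors belonging to $\Delta_b$, the element $g_2(\beta)$ is a unit, so $g_1(\beta)=0$. In the other factors $g_1(\beta)$ is a unit. Since completion is flat,
\[
\hat\cO_b\,\cN=\bigcap_{w\in\Delta_b}\ker\hat\lambda_w .
\]
By Step 3, this module contains $T_bN$.

Conversely, let $U\in\cN$, viewed as an analytic germ at $b$. For $w\in\Delta_b$, the analytic functions $L_iU$ on the corresponding $W$ vanish in $\hat{\mathcal A}_w$. So they vanish near $w$. By properness, they vanish at all points of each $\tilde\Gamma$ above some neighborhood of $b$. Thus $U$ is a section of $I$ near $b$, and multiplication by a cutoff gives (C1). It follows that $\hat\cO_b\,\cN\subset T_bN$, which completes (C2).
\end{proof}

The next lemma is of the type proved by Malgrange \cite{M} and Bierstone--Milman \cite{BM87}. We derive it from Section \ref{s-II}.

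\begin{lemma}\label{l-smooth}
Split the unknowns of $N$ as $(U,V)$, and let $\pi(U,V)=U$. Then $\pi N$ is closed in $C^\infty$. It consists of the smooth $U$ with $T_bU\in\pi T_bN$ for every $b$.
\end{lemma}

\begin{proof}
By Lemma \ref{l-F}(c), the second assertion follows from the first.

Let $N_0=\{V:(0,V)\in N\}$. We use the uniform Artin--Rees theorem of Duncan and O'Carroll \cite{DO}. For finitely generated modules $\mathcal M'\subset\mathcal M$ over an excellent ring, it gives $c$ with $\mathcal M'\cap\fm^{l+c}\mathcal M\subset\fm^l\mathcal M'$ for all $l\ge0$ and all maximal ideals $\fm$. Choose one $c$ that works for the submodules $\pi\cN$ of the free modules in all our charts. We claim that
\begin{equation}\label{AR}
(0,P)\in J_b^{k+c}N\quad\text{implies}\quad J^k_bP\in J^k_bN_0 .
\end{equation}
Indeed, let $(U_1,V_1)\in T_bN$ have jet $(0,P)$. Then $U_1$ vanishes to order $k+c+1$, so there is $(U_1,V_2)\in\fm^{k+1}T_bN$. Thus $(0,V_1-V_2)\in T_bN$. By (C2) and flatness, it is an $\hat\cO_b$-combination of elements of $\cN$ whose $U$-part is zero. By (C1) and a cutoff, $V_1-V_2\in T_bN_0$. This proves \eqref{AR}.

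Now let $U\in\overline{\pi N}$. By (C2), each bundle $(J^k_xN)_{x}$ is semialgebraic. Let $\mathcal S_k$ be the set of $V\in C^k$ such that $(U,V)$ is a section of this bundle. By Algorithm \ref{a-elim}, the smooth $U$ for which $\mathcal S_k\neq\emptyset$ form a closed space. That space contains $\pi N$. So $\mathcal S_k\ne\emptyset$ for every $k$.

We have $\mathcal S_{k+1}\subset\mathcal S_k$ and $\mathcal S_k+N_0=\mathcal S_k$. By \eqref{AR} and Lemma \ref{l-F}(c), the difference of two elements of $\mathcal S_{k+c}$ lies in the $C^k$ closure of $N_0$. So we can successively choose $V_k\in\mathcal S_{k+c}$ with $\|V_{k+1}-V_k\|_{C^k(B_k)}\le2^{-k}$. The limit $V$ is smooth and lies in $\mathcal S_s$. Hence $(U,V)\in N$.
\end{proof}

\begin{algorithm}\label{a-gen}
Given a homogeneous system in unknowns of any classes, and a list $P$ of some of its polynomial unknowns, we compute generators for the $\mathscr R$-module of values taken by $P$ on solutions.
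\end{algorithm}

\begin{proof}[Explanation]
We may suppose $P$ lists all the polynomial unknowns, since generators can be projected afterwards. Algorithm \ref{a-elim} eliminates the unknowns of finite smoothness. It remains to find the polynomial vectors in $\pi N$, for a known $N$.

By Lemma \ref{l-smooth}, (C2), and faithful flatness, $P\in\pi N$ if and only if $P$ lies in the localization $(\pi\cN)_z$ for every chart and every $z\in\Sigma$. Compute a primary decomposition of each $\pi\cN$. The condition says that $P$ lies in each primary component whose prime vanishes at some point of $\Sigma$. We select those components by quantifier elimination, contract them to modules over $\mathscr R$, and intersect.
\end{proof}

\begin{algorithm}\label{a-smooth}
Let $X$ and $Y$ be the spaces of smooth sections of given linear semialgebraic bundles, with $\pi Y\subset X$. We decide whether $\pi Y$ has finite codimension in $X$. If so, we compute a finite set $S$ and an integer $k$ such that each $U\in X$ with $J^k_SU=0$ lies in $\pi Y$.
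\end{algorithm}

\begin{proof}[Explanation]
Taking fiber products, we obtain charts for $X$ and $Y$ with the same $Z$ and $\Sigma$. Let $\cN_X,\cN_Y$ be their modules, and put $\mathcal C=(\cN_X+\pi\cN_Y)/\pi\cN_Y$. At $z\in\Sigma$ above $b$, the completion of $\mathcal C$ is $\mathcal C_b=T_bX/\pi T_bY$. So we can compute the semialgebraic set $S=\{b:\mathcal C_b\ne0\}$.

The space $X/\pi Y$ maps onto any finite product of the $\mathcal C_b$. So the codimension is infinite unless $S$ is finite and each $\mathcal C_b$ has finite dimension. The last condition, for $b\in S$, says that a chosen $z\in\Sigma$ above $b$ is an isolated point of the support of $\mathcal C$. We test this by primary decomposition.

Suppose these conditions hold. By the Artin--Rees lemma, for large $k$ and all the chosen $z$,
\[
\cN_X\cap\fm_z^{k+1}\cO^a\subset(\pi\cN_Y)_z .
\]
We search for such a $k$. If $U\in X$ and $J^k_SU=0$, then $T_bU\in\pi T_bY$ for every $b$. So $U\in\pi Y$, by Lemma \ref{l-smooth}.
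\end{proof}

\section{Solutions of Linear Systems IV}\label{s-IV}

In this section, $P,P'$ denote vectors of polynomials, $U,U'$ vectors of smooth functions, and $G,G'$ vectors of functions of finite smoothness. Let $X$ be the solution space of a homogeneous system in $(P,U,G)$. Let $Y$ be that of a homogeneous system in $(P,U,G,P',U',G')$. Let $\pi$ forget the primed unknowns, and suppose $\pi Y\subset X$.

\begin{algorithm}\label{a-incl}
Given the two systems, we decide whether $\pi Y=X$.
\end{algorithm}

\begin{proof}[Explanation]
Define
\begin{align*}
\cX_1&=\{P:(P,U,G)\in X\text{ for some }U,G\},\\
\cX_2&=\{U:(0,U,G)\in X\text{ for some }G\},\\
\cX_3&=\{G:(0,0,G)\in X\}.
\end{align*}
Define $\cY_i\subset\cX_i$ in the same way, with $\pi Y$ in place of $X$. By subtracting elements of $\pi Y$ in three stages, we see that $\pi Y=X$ if and only if $\cY_i=\cX_i$ for $i=1,2,3$. Algorithm \ref{a-gen} settles the case $i=1$.

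Let $\cY_2^0\subset\cY_2$ be obtained by allowing only lifts with $P'=0$. Let $\cY_3^0\subset\cY_3$ be obtained by allowing only lifts with $P'=0$ and $U'=0$. By Algorithm \ref{a-elim}, the pair $\cY_2^0\subset\cX_2$ has the form treated in Algorithm \ref{a-smooth}. The pair $\cY_3^0\subset\cX_3$ has the form treated in Algorithm \ref{a-finite}.

\begin{claim}\label{c3}
Let $i=2$ or $3$. If $\cY_i=\cX_i$, then $\cY_i^0$ is closed and of finite codimension in $\cX_i$.
\end{claim}

Assume the claim for the moment. We test its conclusion with Algorithm \ref{a-smooth} or \ref{a-finite}. If the conclusion fails, then $\cY_i\ne\cX_i$. Otherwise we obtain a finite set $S$, and an order of jets, such that every element of $\cX_i$ with vanishing jets on $S$ lies in $\cY_i$. Then $\cY_i=\cX_i$ if and only if the two spaces have the same jets on $S$.

To compare these jets, adjoin a polynomial vector $V$, subject only to having the same jets on $S$ as $U$ (if $i=2$) or $G$ (if $i=3$). This is a homogeneous condition. Algorithm \ref{a-gen} computes the modules of such $V$ for $\cX_i$ and for $\cY_i$. Any jets on $S$ can be interpolated by polynomials, so it suffices to check whether these two modules are equal.

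It remains to prove Claim \ref{c3}. For $i=2$, the space $\cY_2^0$ is closed by Lemma \ref{l-smooth}. The quotient $\cY_2/\cY_2^0$ has at most countable dimension, since it is a quotient of a space of polynomial vectors $P'$. If $\cY_2=\cX_2$, this quotient is a Fr\'echet space. By Baire's theorem it has finite dimension.

For $i=3$, we use a variant of L.~Schwartz's argument on compact perturbations. Let $E_d$ be the Fr\'echet space of $y=(G,P',U',G')$ with $(0,0,y)\in Y$ and $\deg P'\le d$. Write $\pi y=G$ and $\sigma y=(P',U')$. Let $E^0$ be the kernel of $\sigma$, so that $\cY_3^0=\pi E^0$.

Suppose $\cY_3=\cX_3$. By Baire's theorem and the open mapping theorem, $\pi:E_d\to\cX_3$ is onto and open for some $d$. By Algorithm \ref{a-elim}, $\sigma E_d$ is closed in $C^\infty$. So $\sigma:E_d\to\sigma E_d$ is also open.

Fix $R$. Let $\cX_R$ and $E^0_R$ be the spaces of restrictions to $B_R$ of elements of $\cX_3$ and $E^0$. We norm each by the infimum of the norms of extensions in the original space. These are Banach spaces. Put $|y|=\|(G,G')\|_{B_{R+1}}$. Multiplying by a cutoff, we see that $\pi y$ has norm at most $C_0|y|$ in $\cX_R$. Likewise, $y\in E^0$ has norm at most $C_0|y|$ in $E^0_R$.

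Let $\varepsilon=1/(2C_0)$. Since $\sigma$ is open, there are $l,R',\delta$ such that each $v\in\sigma E_d$ with $\|v\|_{C^l(B_{R'})}<\delta$ equals $\sigma y'$ for some $y'$ with $|y'|<\varepsilon$. Since $\pi$ is open, each $G\in\cX_3$ with $\|G\|\le1$ has a lift $y$ with
\[
|y|+\|\sigma y\|_{C^{l+1}(B_{R'})}\le C_1 .
\]
By the Arzel\`a--Ascoli theorem, there are finitely many such lifts $y_1,\dots,y_q$ with the following property: every such $y$ has $\|\sigma(y-y_j)\|_{C^l(B_{R'})}<\delta$ for some $j$. Hence
\[
y=y_j+y^0+y',\qquad y^0\in E^0,\quad|y^0|\le2C_1+\varepsilon,\quad|y'|<\varepsilon .
\]
So each element of the open unit ball of $\cX_R$ lies at distance less than $1/2$ from some $\pi y_j+\pi y^0$, with $y^0$ bounded in $E^0_R$. Iterating and summing, we obtain
\[
\cX_R=\pi E^0_R+\operatorname{span}(\pi y_1,\dots,\pi y_q).
\]
A bounded operator between Banach spaces whose range has finite codimension has closed range. Thus $\pi E_R^0$ is closed in $\cX_R$, for every $R$. By Lemma \ref{l-loc}(a), $\cY_3^0$ is closed.

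Moreover, the set $\{x:J_x\cY_3^0\ne J_x\cX_3\}$ meets the interior of each $B_R$ in a finite set. It is semialgebraic, so it is finite. By Lemma \ref{l-F}(c), $\cY_3^0$ has finite codimension. This proves Claim \ref{c3}.
\end{proof}

\section{Solutions of Linear Systems V}\label{s-V}

A \underline{solvability formula} is a system preceded by existential quantifiers. These formulas are closed under conjunction and existential quantification. The next algorithm is the elimination argument of Baur and Monk (see \cite{Ba}), which Algorithm \ref{a-incl} makes effective.

\begin{algorithm}[Main Algorithm]\label{a-qe}
Given a linear formula, we compute an equivalent Boolean combination of solvability formulas. No new classes of bound unknowns are introduced.
\end{algorithm}

\begin{proof}[Explanation]
By induction on the formula and disjunctive normal form, it suffices to treat
\begin{equation}\label{bm}
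\exists V\,\big(\phi(F,V)\wedge\neg\psi_1(F,V)\wedge\cdots\wedge\neg\psi_q(F,V)\big),
\end{equation}
where $\phi$ and the $\psi_i$ are solvability formulas. We replace each $\psi_i$ by $\psi_i\wedge\phi$. A formula whose bundle has an empty fiber is false, so we may assume that no fiber is empty.

Replacing each fiber $H(x)$ by $H(x)-H(x)$ gives homogeneous formulas $\phi^0,\psi_i^0$. Let
\[
\mathcal V=\{V:\phi^0(0,V)\},\qquad\mathcal V_i=\{V:\psi_i^0(0,V)\}\subset\mathcal V .
\]
We can decide whether $\mathcal V_i=\mathcal V$. Indeed, we apply Algorithm \ref{a-incl}, with $X$ and $Y$ the solution spaces of the systems underlying $\phi^0(0,V)$ and $\psi_i^0(0,V)$.

For fixed $F$, the set of $V$ satisfying $\phi$ is empty or a coset of $\mathcal V$. The set satisfying $\psi_i$ is a subset of it, and is empty or a coset of $\mathcal V_i$. A real affine space is not a finite union of proper affine subspaces. Therefore \eqref{bm} is equivalent to
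\[
(\exists V\,\phi)\wedge\bigwedge_{i:\ \mathcal V_i=\mathcal V}\neg(\exists V\,\psi_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
By Algorithm \ref{a-qe}, it suffices to treat one solvability formula. We may assume that its bundle has nonempty fibers, and we write them as $h(x)+I(x)$, with $h$ semialgebraic and $I$ linear. Let $F$ list all the unknowns. We introduce a new free scalar unknown $Q$ and the homogeneous system
\[
J_xF\in Q\odot_xh(x)+I(x)\quad\text{for all }x .
\]
The original system is the case $Q=1$.

Suppose the free unknowns $P$ are polynomials. We take $Q$ to be a polynomial. Algorithm \ref{a-gen} computes the module $\mathcal M$ of all $(Q,P)$ that occur in solutions. Our formula says that $(1,P)\in\mathcal M$. This defines the empty set or a coset of a module, which we compute by linear algebra over $\mathscr R$. This proves Theorem \ref{t2}(a). When there are no free unknowns, $\mathcal M$ is an ideal, and we test whether it contains $1$. This proves Theorem \ref{t1}.

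In the setting of Theorem \ref{t2}(b), we take $Q\in C^\infty$. By Algorithm \ref{a-elim}, our formula says that $(1,U)$ is a section of a known linear semialgebraic bundle. This is a finite list of equations $LU=g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\mathcal F_r$ be the space of $f\in C^r$ of the form $AF$ with $F\in C^m$. By Lemma \ref{l-F}(c) and Algorithm \ref{a-hull}, $\mathcal F_r$ is a kernel as in (a) if and only if it is closed. So (a) follows from Lemma \ref{l-closed} and Algorithm \ref{a-elim}, with $s=0$.

The hypothesis on $f$ in (b) says that each jet $J^r_xf$ equals $J^r_x(AP)$ for some polynomial vector $P$. It says that $f$ is a section of a linear semialgebraic bundle. So for each $r$, the property in (b) is a linear sentence. The hypothesis also places $f$ in the closure of $\mathcal F_r$, so the sentence is true for large $r$. We test $r=0,1,2,\dots$ using Theorem \ref{t1}.
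\end{proof}

\section{Unknowns That Depend on Fewer Variables}\label{s-nested}

For power series, it is known that differential equations can be rewritten as equations in unknowns that depend on separate sets of variables, and that they can encode Diophantine problems; see \cite{DL,R}. We use both ideas. The additional point is that, in finite smoothness, a dilation puts such equations in the form \eqref{nested}.

\begin{proof}[Proof of Theorem \ref{t4}]
\emph{Step 1.} Let $E\subset\R^q$ be compact and semialgebraic, and let $\ell_1,\ell_2,\ell_3$ be linear maps of $\R^q$ to itself. Consider a system with semialgebraic data
\begin{equation}\label{sup}
\sum_{j=1}^3A_j(u)\,h(\ell_ju)=g(u)\quad(u\in E),
\end{equation}
for a vector-valued function $h$.

Write $x=(y,t)\in\R^q\times\R$, and let $z\in\R^q$. We take unknown vectors $F(y,t,z)$ and $G_j(y,t)$. Wherever $t>0$ and $y/t\in E$, we require
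\[
\sum_jA_j(y/t)G_j(y,t)=t^{m+1}g(y/t),\qquad G_j(y,t)=t^{m+1}F(y,t,z)\ \text{ if }z=\ell_j(y/t).
\]
After multiplication by indicator functions, this is a system of the form \eqref{nested}.

Suppose \eqref{sup} has a smooth solution $h$. Take $\chi\in C_c^\infty$ equal to $1$ on $E$. Put $F=h(z)$, and put
\[
G_j=t^{m+1}\chi(y/t)h(\ell_j(y/t))\ \text{ for }t>0,\qquad G_j=0\ \text{ for }t\le0 .
\]
Each $G_j$ is smooth away from the origin and positively homogeneous of degree $m+1$, so it is $C^m$. Thus our system has a $C^m$ solution.

Conversely, a continuous solution satisfies $\sum_jA_j(u)F(tu,t,\ell_ju)=g(u)$ for $u\in E$ and $t>0$. Letting $t\to0$, we see that $h=F(0,0,\cdot)$ is a continuous solution of \eqref{sup}. It is semialgebraic if $F$ is.

\emph{Step 2.} Let $T\subset(-2,2)^e$ be semialgebraic, and consider a linear differential system with semialgebraic data
\begin{equation}\label{pde}
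\sum_{|\alpha|\le\mu}c_\alpha(v)\,\partial^\alpha\varphi(v)=g(v)\quad(v\in T).
\end{equation}
We introduce unknowns $h_\alpha$ for $|\alpha|\le\mu$, and $w_{\alpha\nu}$ for $|\alpha|<\mu$ and $1\le\nu\le e$. They are functions of $u=(v,v')\in E=[-2,2]^{2e}$. We require
\begin{gather*}
h_\alpha(v',v')-h_\alpha(v,v)=\sum_\nu(v'_\nu-v_\nu)\,w_{\alpha\nu}(v,v'),\qquad w_{\alpha\nu}(v,v)=h_{\alpha+1_\nu}(v,v)
\end{gather*}
for $|\alpha|<\mu$, and $\sum c_\alpha(v)h_\alpha(v,v)=g(v)$ for $v\in T$. This has the form \eqref{sup}.

A smooth solution of \eqref{pde} on $\R^e$ gives a smooth solution of this system, by Taylor's formula. A continuous solution of this system gives a solution $\varphi(v)=h_0(v,v)$ of \eqref{pde}, of class $C^\mu$ on $(-2,2)^e$.

\emph{Step 3.} Apply Steps 1 and 2 to $\varphi'=1/(1+v^2)$ on $T=[-1,1]$. The resulting system \eqref{nested} has a $C^m$ solution. It has no semialgebraic one, because the arctangent is not semialgebraic on any interval.

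Finally, let $\Pi\in\mathbb Z[k_1,\dots,k_d]$, and let $T\subset\mathbb C^d=\R^{2d}$ be the torus of points $\zeta_j=e^{i\theta_j}$. For complex-valued $\varphi$, consider
\[
\Pi(-i\partial_{\theta_1},\dots,-i\partial_{\theta_d})\,\varphi=\prod_{j=1}^d\frac{\zeta_j}{2-\zeta_j}=\sum_{k_1,\dots,k_d\ge1}2^{-|k|}\zeta^k\quad\text{on }T .
\]
This has the form \eqref{pde}, with $\mu=\deg\Pi$. If $\Pi$ has a zero in positive integers, then Fourier coefficients show that there is no $C^\mu$ solution. Otherwise $|\Pi(k)|\ge1$ for all such $k$, and $\sum2^{-|k|}\zeta^k/\Pi(k)$ extends to a smooth solution on $\R^{2d}$.

So the associated system \eqref{nested} has a $C^m$ solution exactly when $\Pi$ has no zero in positive integers. That question is undecidable \cite{Ma}.
\end{proof}

\end{document}
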